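# When to Provide Certainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal commits to one state-contingent policy for a population of firms. The firms have different costs, and each chooses when to make an irreversible investment as public information arrives. We solve the principal's problem for every finite information process and every continuous, piecewise smooth cost density. Optimal policy obeys a feedback rule in the state and aggregate investment, and this rule is the same for all information processes. It provides certainty in all environments if and only if the density is nonincreasing among the firms that policy can influence. The same condition determines whether any feedback rule can guarantee the optimum. For other densities the problem need not be concave, but its value satisfies a max–min Bellman equation. Randomizing policy is useless in all environments if and only if the density is single-peaked.

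## 1. Introduction

A government that wants firms to build wind farms or charging stations is usually advised to make its future policy predictable. Choi, Schlom and Zhu (2026, henceforth CSZ) give this advice a foundation. In their model, one agent can postpone an investment while he watches for conclusive bad news. The principal optimally distorts her policy so that he gains less from waiting.

Two questions remain for a policymaker. Is certainty still the right goal when one policy applies to many different firms? And how can she provide the right amount when she knows little about how those firms will learn?

We show that both answers depend on one object, the density of investment costs. When the density is falling, the principal should provide certainty. When it is rising, she may want to amplify uncertainty. When it falls and then rises, she may want to create uncertainty where none exists. In all three cases her policy follows a rule that makes no reference to the information process.

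An example shows why. There are two periods, and a state $\theta\in\{1,2\}$ is revealed in period 1, with $\Pr(\theta=1)=p$. The principal commits to infrastructure spending $y(\theta)$, which costs her $\theta y^2/2$. A unit mass of firms have costs $k$ with distribution $F$ and density $f$. A firm earns $b+y-k$ by investing in period 0, earns $y-k/2$ by investing in period 1, and otherwise earns zero. The principal values an investment at $\beta$ in period 0 and at $\beta/2$ in period 1.

**Efficient Policy.** The cheapest way to deliver a given expected policy equates marginal costs across states, so $y(1)=2y(2)$.

**Optimal Policy.** Suppose the optimum is interior and some firms invest in period 1 exactly when $\theta=1$. The firm that is indifferent in period 0 has cost
$$K_0=\frac{b+(1-p)y(2)}{1-p/2}.$$
If $\theta=1$, firms with costs up to $2y(1)>K_0$ follow. The principal's payoff is
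$$\beta\Big(1-\frac p2\Big)F(K_0)+\beta\,\frac p2\,F(2y(1))-\frac p2\,y(1)^2-(1-p)\,y(2)^2,$$
and her first-order conditions are
$$y(1)=\beta f(2y(1)),\qquad 2y(2)=\beta f(K_0).$$

In each state, *the marginal cost of policy equals $\beta$ times the density at the last firm that invested.* The principal can identify that firm from aggregate investment, without knowing $p$ or $b$. If $f$ is strictly decreasing, then $y(1)<2y(2)$, so she compresses policy as in CSZ. If $f$ is strictly increasing, then $y(1)>2y(2)$, so she pays to make it more variable.

### 1.1 Overview of the Paper

Section 2 presents the model, which allows any finite horizon, any finite public signal process, and any dependence of profits on signals. Section 3 derives the feedback rule (Theorem 1).

Section 4 characterizes when the optimum provides certainty and when a feedback rule can guarantee it (Theorem 2). Section 5 solves the problem globally for all densities (Theorem 3) and determines when random policy helps (Theorem 4).

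These results assume that the cost of policy does not depend on how many firms invest, and that the principal discounts investment at the firms' rate. Section 6 drops both assumptions and allows private information. There, a rule based on a small pilot has an approximately optimal equilibrium, even if the principal does not know $F$ (Theorem 5).

## 2. Setup

Time runs over $t=0,\dots,T$.

**Information.** There is a finite set $\mathcal H$ of histories $h$, each with probability $P(h)>0$. Public information in period $t$ is a partition of $\mathcal H$, whose cells we call *nodes*. The partitions become finer over time. The first is trivial and the last reveals $h$. We write $\mathbb E_t$ for conditional expectation. The history determines a state $\theta(h)$.

**Policy.** A *policy* is a map $y:\mathcal H\to[0,\bar y]$. The principal commits to it at the outset and carries it out in period $T$. It applies to all firms.

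**Firms' Problem.** There is a unit mass of firms, whose costs $k\in\mathbb R$ have distribution $F$. A firm that invests in period $t$ earns
$$\phi(t)\,y+g(h,t)-\delta^t k .$$
Never investing is denoted by $t=\infty$, with $\phi(\infty)=g(h,\infty)=\delta^\infty=0$. Each firm chooses a stopping time $\tau_k$ to maximize its expected payoff. Its value is $V(k;y)$.

**Principal's Problem.** The principal maximizes
$$J(y)=\beta\int \mathbb E[\delta^{\tau_k}]\,dF(k)-\mathbb E[c(\theta,y)].$$

**Assumption 1.**

(a) $F$ has a continuous density $f$ that is piecewise $C^1$, with finitely many pieces on each bounded interval.

(b) $\delta\in(0,1)$, $\beta>0$, and $\phi$ is positive and nonincreasing on $\{0,\dots,T\}$.

(c) Each $c(\theta,\cdot)$ is $C^1$ and strictly convex.

CSZ write the benefit from policy as $\phi(t)w(\theta,y)$, with $w$ increasing and concave in $y$. We measure policy in units of $w$, which preserves convexity of an increasing cost. The principal's benefit is that of their subsidy example, a constant social flow from each installed unit. Her cost is independent of take-up, as in their motivating example. This fits infrastructure, regulation, or an interest rate.

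**Environments.** An *environment* consists of the information process, the map $\theta(\cdot)$, and the profit function $g$. We call $(T,\delta,\phi,F,\beta,c,\bar y)$ the *parameters*. We put no further restriction on the environment.

Throughout, $\lambda:=\beta f$. For $t<T$, let $\rho_t:=\delta^t-\delta^{t+1}$ and $\psi_t:=\phi(t)-\phi(t+1)$. Let $\rho_T:=\delta^T$ and $\psi_T:=\phi(T)$. Then $\sum_t\rho_t=1$ and $\sum_t\psi_t=\phi(0)$.

## 3. Optimal Policy Rule

### 3.1 The Marginal Firm

Fix a policy. Let $G_t:=\mathbb E_t[g(h,t)]$ and $Z_t:=\phi(t)\mathbb E_t[y]+G_t$. A firm that has not invested before period $t$ has value
$$V_t(k)=\max\{Z_t-\delta^tk,\ \mathbb E_tV_{t+1}(k)\},\qquad V_{T+1}=0.$$
Its gain from investing immediately is
$$\Delta_t(k):=Z_t-\delta^tk-\mathbb E_tV_{t+1}(k).$$
The following lemma is a discrete version of the index representation of Bank and Föllmer (2003) and Bank and El Karoui (2004).

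**Lemma 1.** *The function $\Delta_t$ is continuous, piecewise affine and strictly decreasing. Its zero $L_t$ lies in a bounded interval $(k^-,k^+)$ that can be chosen independently of the node and the policy. The stopping time $\tau_k=\min\{t:L_t>k\}$ is optimal, and uniquely so for all but finitely many $k$. With $K_t:=\max_{s\le t}L_s$, the mass of firms that have invested by period $t$ is $X_t=F(K_t)$, and*
$$V(k;y)=\sum_t\rho_t\,\mathbb E[(K_t-k)^+].\tag{1}$$

*Proof.* See Appendix A.1.

We call $K_t$ the *marginal firm*. The next lemma writes the principal's payoff in terms of the firms' values.

**Lemma 2.** *For any $k_0\le L_0$,*
$$J(y)=\beta F(k_0)+\lambda(k_0)(Z_0-k_0)+\int_{k_0}^{k^+}V(k;y)\lambda'(k)\,dk-\mathbb E[c(\theta,y)].\tag{2}$$

*Proof.* See Appendix A.1.

The principal thus puts weight $\beta f'(k)$ on the value of firm $k$. She wants to lower option values where the density falls and raise them where it rises.

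### 3.2 A Feedback Rule

A *feedback rule* is a function $R(\theta,X_0,\dots,X_T)$ with values in $[0,\bar y]$. It may depend on the parameters but not on the environment. Each firm is negligible and takes the aggregates as given. A policy $y$ is therefore an *equilibrium* of $R$ if
$$y(h)=R(\theta(h),X_0(h),\dots,X_T(h))\quad\text{for all }h,$$
where $X$ is the aggregate investment that $y$ induces.

Define
$$Y(\theta,\mu):=\arg\max_{y\in[0,\bar y]}\{\mu y-c(\theta,y)\},\qquad q(F(k)):=f(k).$$
The function $q$ is well defined, because $F(k)=F(k')$ with $k<k'$ forces $f=0$ on $[k,k']$. Set $q=0$ outside the range of $F$. Call a policy *stationary* if no feasible direction raises $J$ to first order.

**Theorem 1 (Feedback Rule).** *Let*
$$R^*(\theta,X_0,\dots,X_T):=Y\Big(\theta,\ \beta\sum_{t}\psi_t\,q(X_t)\Big).$$
*In every environment, $J$ is differentiable, and the equilibria of $R^*$ are exactly the stationary policies. In particular, an optimal policy exists, and every optimal policy is an equilibrium of $R^*$.*

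*Proof.* See Appendix A.2.

When $\phi\equiv1$ and policy is interior, the rule reads
$$c_y(\theta,y)=\beta\,q(X_T).$$
Given the state, the whole history of news matters only through cumulative investment.

The intuition is a symmetry. Consider the effect of policy at history $h$ on discounted investment, and the effect of a uniform cut in investment costs on take-up at $h$. Up to the factor $P(h)$, these are the same cross derivative of aggregate profit. The second is easy to compute. A cut of $dk$ adds $f(K_t)\,dk$ firms to the stock in period $t$, whatever news brought $K_t$ to its level.

**Example 1 (Logistic Costs).** Let $F$ be logistic with scale $\sigma$, let $\phi\equiv1$, and let $c=\theta y^2/2$ with $\theta>0$ and $\bar y$ large. The rule is
$$y=\frac{\beta}{\sigma\theta}\,X_T(1-X_T).$$
Support rises with adoption until half the firms have invested, and falls afterwards.

## 4. Provision of Certainty

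Theorem 1 leaves open whether the rule has other equilibria, and whether the optimum reduces uncertainty. One condition settles both questions.

**Definition 1.** Let $\phi\equiv1$. A policy $y$ *provides more certainty* than $y'$ if $\mathbb E y=\mathbb E y'$ and $V(k;y)\le V(k;y')$ for all $k$. A policy is *efficient* if it minimizes expected cost among policies with the same mean.

With equal means, each firm earns the same payoff from investing at once. The definition thus says that every firm's option to wait is worth weakly less. By (1), this is a convex order comparison. If the date is drawn with probabilities $\rho_t$, then $K_t$ under $y$ is a mean-preserving contraction of $K_t$ under $y'$.

Fix a cost $\underline k$. An environment is *admissible* if $L_0\ge\underline k$ under the policy $y\equiv0$. In such an environment, firms with costs below $\underline k$ invest immediately even without support.

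**Theorem 2 (Certainty and Implementation).** *Fix $F,\delta,\beta$ and $\underline k$. The following are equivalent, where (b)–(d) are asserted for all values of the other parameters.*

*(a) $f$ is nonincreasing on $[\underline k,\infty)$.*

*(b) In every admissible environment, $R^*$ has exactly one equilibrium, and it is optimal.*

*(c) Some feedback rule has, in every admissible environment, at least one equilibrium and only optimal equilibria.*

*(d) If $\phi\equiv1$, then in every admissible environment each optimal policy provides more certainty than the efficient policy with the same mean.*

*Proof.* See Appendix A.3.

For a single-peaked density, (a) describes a mature industry in which adoption has passed the modal firm. The principal can then announce $R^*$ and obtain her optimum without knowing the environment. The rule acts as a stabilizer, since high investment triggers lower support.

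The rule also produces the front-loading found by CSZ. Suppose that (a) holds, that signals follow their breakdown process, and that no firm invests after a breakdown. A later breakdown leaves weakly more capital installed, so it leads to a weakly lower policy.

When (a) fails, so does the general case for certainty. The proof gives an environment where a constant policy is efficient, yet the principal offers more support when profits are already high. The failure of (c) applies to all feedback rules, not only to $R^*$.

## 5. Solving the Principal's Problem

If $f$ rises anywhere, (2) is a difference of convex functions of $y$, and first-order conditions need not identify the optimum. Randomization may also help.

A *randomized policy* allows the principal to hold a public lottery with finitely many outcomes after each period's investment decisions. She commits to these lotteries in advance. Their probabilities may depend on past signals and outcomes, and the final policy may depend on all outcomes. A lottery before period 0 would add nothing, since she could pick its best outcome.

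### 5.1 A Max–Min Recursion

For $k^-\le k\le\ell\le k^+$, define
$$S_k(\ell):=\big\{z\in[k,k^+]:\ (f(x)-f(z))(z-\ell)\ge0\text{ for all $x$ between $\ell$ and $z$}\big\}.$$
This compact set contains $\ell$. It consists of the record lows of $f$ as one moves right from $\ell$ and the record highs as one moves left, with ties allowed.

For $k\in[k^-,k^+]$ and $a\in\mathbb R$, define the following functions at each node by backward induction:
$$\Psi_{T+1}(k,a)=\max_{y\in[0,\bar y]}\{ay-c(\theta,y)\},$$
$$H_t(z\mid k,a)=\int_k^z(G_t-\delta^tx)\lambda'(x)\,dx+\mathbb E_t\Psi_{t+1}\big(z,\ a+\phi(t)[\lambda(z)-\lambda(k)]\big),$$
$$\Psi_t(k,a)=\max_{\ell\in[k,k^+]}\ \min_{z\in S_k(\ell)}H_t(z\mid k,a).\tag{3}$$

**Theorem 3 (Global Solution).** *For all parameters and every environment, the extrema in (3) are attained, and the principal's maximal payoff over randomized policies is*
$$\beta F(k^-)+\lambda(k^-)(G_0-k^-)+\Psi_0\big(k^-,\phi(0)\lambda(k^-)\big).$$
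*Some optimal policy uses only lotteries with at most two outcomes.*

*Proof.* See Appendix A.4.

The state $k$ is the inherited marginal firm, and $a$ is the weight on policy generated by past investment. If $\phi\equiv1$, then $a=\lambda(k)$ throughout. The recursion then has a single endogenous state variable, however many histories there are.

If $f$ is nonincreasing on $[k,k^+]$, then $S_k(\ell)=[k,k^+]$ and (3) is a minimization. If $f$ is strictly increasing there, then $S_k(\ell)=\{\ell\}$ and (3) is a maximization.

To understand the general case, note that $H_t(z\mid k,a)$ evaluates (2) as if exactly the firms between $k$ and $z$ invested today. When the true cutoff is $\ell$, every $z\in S_k(\ell)$ overstates the principal's payoff. This makes (3) an upper bound. The main step of the proof shows that the bound is attained although the problem is not concave.

### 5.2 Random Policy

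Call $f$ *single-peaked* if it is nondecreasing up to some point and nonincreasing after it.

**Theorem 4 (Random Policy).** *Fix $F,\delta$ and $\beta$.*

*(a) If $f$ is single-peaked, a deterministic policy attains the value in Theorem 3, for all other parameters and every environment.*

*(b) Otherwise, there are parameters with $T=1$ and an environment with no uncertainty in which a lottery is strictly better than every deterministic policy.*

*Proof.* See Appendix A.5.

With normal, logistic or lognormal costs, the principal may amplify existing uncertainty, but she never gains from creating it.

When the density has a valley, a high policy can reach the cluster of firms beyond it. A lottery lets her reach that cluster some of the time, while keeping early investment at an intermediate level.

Theorem 1 still applies to an optimal randomized policy. By strict convexity, such a policy does not randomize after the last investment decision. Treating its earlier lotteries as signals makes it an optimal deterministic policy of a larger environment. It is therefore a sunspot equilibrium of the same rule $R^*$.

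## 6. Unknown Firms and General Payoffs

We now let the principal earn $v(\theta,y,t)$ per firm that invests in period $t\in\{0,\dots,T,\infty\}$, where $v$ is continuous and strictly concave in $y$. This permits policy costs that depend on take-up, as with per-unit subsidies or procurement. Section 2 is the case $v=\beta\delta^t-c(\theta,y)$.

We also allow firms to differ in many dimensions, observe private signals, and buy information, provided they do not interact. An *outcome* $o=(G,x)$ lists their total expected policy-independent payoff $G$ and the share $x_t(h)$ that invests in period $t$ under history $h$. We assume only that the feasible outcomes form a nonempty compact convex set. This holds, for example, when firms can mix over finitely many plans with integrable payoffs. Payoffs are
$$u(o,y)=G+\mathbb E\Big[y\sum_t\phi(t)x_t\Big],\qquad v(o,y)=\mathbb E\Big[\sum_tx_t\,v(\theta,y,t)\Big].$$
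Firms best respond exactly when $o$ maximizes $u(\cdot,y)$.

Let $J^*$ be the supremum of the principal's payoff over deterministic policies when she knows the economy and firms break ties against her. For the firms of Section 2, tie-breaking is irrelevant by Lemma 1.

The principal selects a negligible, representative *pilot* of firms and observes their investment dates. She announces that they will be taxed $\varepsilon v(\theta,y,t)$. Let $x'$ denote their investment shares. The *pilot rule* is
$$R^\varepsilon(\theta,x,x'):=\arg\max_{y\in[0,\bar y]}\Big\{\sum_tx'_t\,v(\theta,y,t)+\frac y\varepsilon\sum_t\phi(t)(x_t-x'_t)\Big\}.$$
It depends only on $v$, $\phi$ and $\varepsilon$. In an equilibrium, both groups best respond to a policy that satisfies this rule.

**Theorem 5 (Pilot Rule).**

*(a) The rules $R^\varepsilon$ have equilibria whose payoffs to the principal have lower limit at least $J^*$ as $\varepsilon\downarrow0$.*

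*(b) In the model of Section 2, suppose the environment is admissible and $f$ is nonincreasing on $[\underline k-\varepsilon\beta,\infty)$. Then $R^\varepsilon$ has a unique equilibrium policy, and its payoff is within $\varepsilon\beta^2f(\underline k-\varepsilon\beta)/2$ of the optimum.*

*Proof.* See Appendix A.6.

The pilot measures the response of take-up that $R^*$ computes from $F$. Part (a) concerns the principal's preferred equilibrium and does not rule out worse ones. Part (b) needs no equilibrium selection.

## 7. Related Literature

CSZ introduced the trade-off studied here, building on the real options literature (Bernanke, 1983; Dixit and Pindyck, 1994). Their model has one agent type and breakdown signals. They allow a more general payoff for the principal than Theorems 1–4 do, and a single type has no density, so their theorems are not special cases of ours. Hassett and Metcalf (1999) and Stokey (2016) study investment under exogenous policy uncertainty. The former show that such uncertainty can encourage investment.

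Other papers design rewards that depend on when an agent stops. Langer and Lemoine (2018) study adoption subsidies for heterogeneous consumers. He, Tan and Zou (2021) use the Bank–El Karoui representation to design a common exit contract for ordered agents. Pavlis (2026) derives demand-dependent subsidies for capacity expansion. In our main model the principal cannot pay by date of investment, and affects timing only through expectations of a later policy.

Giannoni and Woodford (2017) derive monetary target criteria that do not depend on the law of the shocks. Theorem 1 is a counterpart for irreversible investment. Sandholm (2002), Angeletos and Pavan (2009), and Colombo, Femminis and Pavan (2025) use aggregate activity to implement efficient allocations. Our rule implements a second-best allocation with a restricted instrument.

Several of our tools are known. The symmetry behind Theorem 1 is the one behind the Ramsey tax rule (Diamond and Mirrlees, 1971). Kolotilin, Mylovanov, Zapechelnyuk and Li (2017) use an integration by parts like (2) in static persuasion, where the slope of the type density also determines the sender's attitude to information. Multipliers serve as state variables in Marcet and Marimon (2019), and random taxation appears in Stiglitz (1982). Theorem 5 turns the value-function approach to bilevel programming (Ye and Zhu, 1995) into a policy rule. Its comparison of a free and a perturbed system is the idea of equilibrium propagation (Scellier and Bengio, 2017).

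## 8. Conclusion

Whether a government should provide certainty depends on how many firms stand behind the marginal investor. If that number falls as investment grows, certainty is optimal under every information process, and a feedback rule delivers it. If it rises, the government may do better by reinforcing good news. The empirical input that separates these cases is the shape of the distribution of investment costs.

## A. Appendix

### A.1 Proofs of Lemmas 1 and 2

The function $V_{t+1}$ is a maximum of finitely many affine functions of $k$, with slopes in $[-\delta^{t+1},0]$. Hence $\Delta_t$ is continuous and piecewise affine, with slope at most $-(1-\delta)\delta^t$.

Let $M=\phi(0)\bar y+\max|g|$. Then $|\Delta_t(0)|\le2M$, so $|L_t|\le2M/((1-\delta)\delta^T)$. This gives $k^-$ and $k^+$.

A firm strictly prefers to invest if $k<L_t$, strictly prefers to wait if $k>L_t$, and is otherwise indifferent. There are finitely many nodes, all with positive probability, so the claims about $\tau_k$ follow. Since $\{\tau_k\le t\}=\{K_t>k\}$, we have $X_t=F(K_t)$ and
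$$\delta^{\tau_k}=\sum_t\rho_t\mathbf 1\{K_t>k\},\qquad \phi(\tau_k)=\sum_t\psi_t\mathbf 1\{K_t>k\}.\tag{4}$$

Except at finitely many points, $\partial_kV(k;y)=-\mathbb E[\delta^{\tau_k}]$. Also $V(k;y)=0$ for $k\ge k^+$. Integrating gives (1).

For Lemma 2, all firms below $k_0$ invest in period 0. The principal's benefit is therefore
$$\beta F(k_0)-\int_{k_0}^{k^+}\partial_kV(k;y)\,\lambda(k)\,dk.$$
Integrating by parts, with $V(k_0;y)=Z_0-k_0$, gives (2). ∎

These arguments use the policy only through $(Z_t)$. They apply to randomized policies, with the same $k^-$ and $k^+$, once lottery outcomes are added to the public history.

### A.2 Proof of Theorem 1

Fix $y$. For all but finitely many $k$, the optimal stopping time is unique. For such $k$, the function $V(k;\cdot)$ is affine near $y$, with partial derivatives $P(h)\phi(\tau_k(h))$. Moreover, $V(k;\cdot)$ is Lipschitz uniformly in $k$.

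Apply dominated convergence to (2) with $k_0=k^-$. Then $J$ is differentiable, and
$$\frac{\partial J}{\partial y(h)}=P(h)\big[\mu(h)-c_y(\theta(h),y(h))\big],$$
where, by (4),
$$\mu=\phi(0)\lambda(k^-)+\int_{k^-}^{k^+}\phi(\tau_k)\lambda'(k)\,dk=\sum_t\psi_t\lambda(K_t)=\beta\sum_t\psi_tq(X_t).$$

The set of policies is a box, so stationarity is a separate condition at each history. Since $c(\theta,\cdot)$ is strictly convex, that condition is $y(h)=Y(\theta(h),\mu(h))$. Finally, $J$ is continuous on a compact set, so it has a maximizer, and every maximizer is stationary. ∎

### A.3 Proof of Theorem 2

Replacing the zero policy by $y$ raises $Z_0$ by $\phi(0)\mathbb Ey$ and raises $\mathbb EV_1(k)$ by at most that amount. Thus, in an admissible environment, $L_0\ge\underline k$ under every policy.

**(a) implies (b) and (c).** Use (2) with $k_0=\underline k$. The term $Z_0$ is affine in $y$, each $V(k;\cdot)$ is convex, and $\lambda'\le0$. Hence $J$ is strictly concave, and its only stationary policy is its maximizer. Theorem 1 gives (b), which implies (c).

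**(a) implies (d).** Let $y$ be optimal, with marginal firms $K_t$ and stopping times $\tau_k$. By Theorem 1, $y=Y(\theta,\lambda(K_T))$.

The function $Y(\theta,\cdot)$ is continuous and nondecreasing. So there is a constant $\mu^e$ for which $y^e:=Y(\theta,\mu^e)$ has the same mean as $y$. This is the efficient policy with that mean, because it uniquely maximizes $\mu^e\mathbb Ey'-\mathbb E c(\theta,y')$ over policies $y'$.

Fix $k$ and let $A=\{K_T>k\}$. We claim that $\mathbb E[(y-y^e)\mathbf 1_A]\le0$.

If $\lambda(K_T)\le\mu^e$ throughout $A$, then $y\le y^e$ on $A$, and the claim holds. Otherwise, $\lambda(K_T)>\mu^e$ somewhere on $A$. Since $\lambda$ is nonincreasing on $[\underline k,\infty)$, the same inequality holds everywhere outside $A$. Then $y\ge y^e$ outside $A$, and the claim follows from the equality of means.

Under $\tau_k$, firm $k$ invests exactly on $A$. Using that stopping time against $y^e$ gives
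$$V(k;y^e)\ge V(k;y)-\mathbb E[(y-y^e)\mathbf 1_A]\ge V(k;y).$$

For the remaining implications, suppose (a) fails. Choose $\underline k\le k_1<k_2$ with $\lambda(k_1)<\lambda(k_2)$, and let $T=1$ and $\phi\equiv1$.

**Statement (d) fails.** Take one state and two equally likely histories $h_1,h_2$. Set
$$g(h_i,1)=\delta k_i,\qquad g(h_i,0)=\frac{\delta(k_1+k_2)}2+(1-\delta)k_1.$$
Under every policy, $L_1(h_i)=k_i+y(h_i)/\delta$ and $\Delta_0(k_1)=0$. Hence $L_0=k_1$, and the environment is admissible.

Choose $\bar y$ so small that every value of $\lambda$ on $[k_1,k_1+\bar y/\delta]$ is below every value on $[k_2,k_2+\bar y/\delta]$. These intervals are then disjoint. Let $c=\gamma y^2/2$, with $\gamma\bar y$ larger than $\lambda$ on both intervals.

By Theorem 1, an optimal policy has $y(h_i)=\lambda(L_1(h_i))/\gamma$, so $y(h_2)>y(h_1)$. The efficient policy with the same mean is constant. Firm $k_2$ has value $y'(h_2)/2$ under any policy $y'$, so its value is strictly higher under the optimal policy.

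**Statement (c) fails.** Take states $\{0,1\}$ and $\bar y=2(k_2-k_1)$. Choose $c(0,\cdot)$ with $c_y(0,0)>\max_{[k_1,k_2+\bar y]}\lambda$. Choose $c(1,\cdot)$ with
$$\lambda(k_1)<c_y(1,0)<c_y(1,\bar y)<\lambda(k_2)$$
and
$$\tfrac12[c(1,\bar y)-c(1,0)]\ne\beta[F(k_2)-F(k_1)].\tag{5}$$
A small linear perturbation of $c(1,\cdot)$ ensures (5).

For $g_0\in[k_1,k_2]$, define an environment $E(p,g_0)$ whose histories are the two states, with $\Pr(\theta=1)=p$. Set $g(\cdot,0)=g_0$, and take $g(\cdot,1)$ so low that $L_1<k_1$ under every policy. Then $K_0=K_1=g_0+\mathbb Ey$, so the environment is admissible.

By Theorem 1, every optimum has $y(0)=0$. For small $p$, the same theorem and continuity of $\lambda$ give two further conclusions:

- In $E(p,k_1)$, the unique optimum has $y(1)=0$ and $X_0=X_1=F(k_1)$.
- In $E(p,k_2-p\bar y)$, the unique optimum has $y(1)=\bar y$ and $X_0=X_1=F(k_2)$.

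A rule satisfying (c) must therefore prescribe $(y(0),y(1))=(0,0)$ after the first investment path and $(0,\bar y)$ after the second. In $E(1/2,k_1)$, these two policies induce exactly those two paths. Both are then equilibria, and by (5) one of them is suboptimal. ∎

### A.4 Proof of Theorem 3

A *continuation policy* $\pi$ at a period-$t$ node specifies a lottery and, for each outcome, a continuation policy at each successor node. The successor of a period-$T$ node is the history itself, indexed by $T+1$. There, a continuation policy is a number $y$.

Call $\pi$ *binary* if all its lotteries have at most two outcomes. Binary policies are parametrized by a finite product of compact intervals. The functions $V_t$ and $\Delta_t$ are continuous in these parameters. So is $L_t$, by the slope bound in A.1.

Define
$$J_t(k,a;\pi):=\int_k^{k^+}V_t(x;\pi)\lambda'(x)\,dx+\mathbb E_t[ay-c(\theta,y)].$$
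By (2), the principal's payoff is
$$\beta F(k^-)+\lambda(k^-)(G_0-k^-)+J_0\big(k^-,\phi(0)\lambda(k^-);\pi\big).$$
It therefore suffices to prove the following.

*Claim.* At every node and for every $(k,a)$, we have $J_t(k,a;\pi)\le\Psi_t(k,a)$ for all $\pi$, with equality for some binary $\pi$.

The claim holds at $T+1$. Assume it at $t+1$, and fix a period-$t$ node and $(k,a)$. We suppress these from the notation.

**Step 1: An auxiliary payoff.** For $z\in[k,k^+]$, let
$$\Phi(z;\pi):=\int_k^z(Z_t-\delta^tx)\lambda'(x)\,dx+\int_z^{k^+}\mathbb E_tV_{t+1}(x)\lambda'(x)\,dx+\mathbb E_t[ay-c(\theta,y)].$$
Let $\ell(\pi):=\max\{k,L_t\}$. By the definition of $L_t$,
$$J_t(\pi)=\Phi(\ell(\pi);\pi).$$

Expanding $Z_t$ gives
$$\Phi(z;\pi)=\int_k^z(G_t-\delta^tx)\lambda'(x)\,dx+\mathbb E_tJ_{t+1}\big(z,\ a+\phi(t)[\lambda(z)-\lambda(k)];\ \pi\big).$$
Thus $\Phi(z;\cdot)$ is affine in the current lottery.

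Let $D$ be the compact set of binary policies with no current lottery. Policies at different successor nodes can be chosen independently. The induction hypothesis therefore gives
$$\Phi(z;\pi)\le H(z)=\max_{d\in D}\Phi(z;d)\quad\text{for all }\pi.\tag{6}$$
By the maximum theorem, $H$ is continuous and the set $D(z)$ of maximizers has a closed graph. In particular, the minimum in (3) is attained.

We also have $\partial_z\Phi(z;\pi)=\Delta_t(z)\lambda'(z)$ almost everywhere. Since $\Delta_t'<0$, integration by parts yields, for all $z,z'\in[k,k^+]$,
$$\Phi(z';\pi)-\Phi(z;\pi)=\Delta_t(z')[\lambda(z')-\lambda(z)]+\int_z^{z'}[\lambda(x)-\lambda(z)]\,|\Delta_t'(x)|\,dx.\tag{7}$$

**Step 2: The upper bound.** Take any $\pi$, write $\ell=\ell(\pi)$, and take $z\in S_k(\ell)$. Apply (7) with $z'=\ell$.

- If $z\ge\ell$, then $\lambda\ge\lambda(z)$ on $[\ell,z]$ and $\Delta_t(\ell)\le0$.
- If $z<\ell$, then $\lambda\le\lambda(z)$ on $[z,\ell]$, and $\Delta_t(\ell)=0$ because $\ell>k$.

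In both cases each term on the right of (7) is nonpositive. By (6),
$$J_t(\pi)\le\min_{z\in S_k(\ell(\pi))}H(z).\tag{8}$$

**Step 3: Crossing points.** Let $\hat J$ be the maximum of $J_t$ over binary policies. Define subsets of $[k,k^+]$ by
$$A^+=\{z:\ell(d)\ge z\text{ for some }d\in D(z)\},\qquad A^-=\{z:\ell(d)\le z\text{ for some }d\in D(z)\}.$$
These sets are closed and cover $[k,k^+]$, with $k\in A^+$ and $k^+\in A^-$. We claim that
$$z\in A^+\cap A^-\quad\Longrightarrow\quad H(z)\le\hat J.\tag{9}$$

Take $d^+,d^-\in D(z)$ with $\ell(d^-)\le z\le\ell(d^+)$. By continuity, some lottery $\pi$ over $d^+$ and $d^-$ has $\ell(\pi)=z$. This policy is binary. Since $\Phi(z;\cdot)$ is affine in the lottery, $J_t(\pi)=\Phi(z;\pi)=H(z)$. This proves (9).

**Step 4: The lower bound.** Fix any $\ell_0\in[k,k^+]$. We find $z\in S_k(\ell_0)$ with $H(z)\le\hat J$.

*Case 1: $\ell_0\in A^+$.* Let $z^*$ be the smallest point of $A^-\cap[\ell_0,k^+]$. Then $[\ell_0,z^*]\subset A^+$, so $H(z^*)\le\hat J$ by (9).

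Let $z$ minimize $\lambda$ on $[\ell_0,z^*]$, so that $z\in S_k(\ell_0)$. Choose $d\in D(z)$ with $\ell(d)\ge z$, and put $z'=\min\{\ell(d),z^*\}$.

If $z'>z$, then $\ell(d)>k$, so $\ell(d)$ is the zero of $\Delta_t$ under $d$ and $\Delta_t(z')\ge0$. Also $\lambda\ge\lambda(z)$ on $[z,z']$. Hence (7) gives
$$H(z)=\Phi(z;d)\le\Phi(z';d),$$
which is trivial if $z'=z$. If $z'=\ell(d)$, the right side equals $J_t(d)\le\hat J$. If $z'=z^*$, it is at most $H(z^*)\le\hat J$.

*Case 2: $\ell_0\in A^-$.* Let $z^*$ be the largest point of $A^+\cap[k,\ell_0]$. Then $[z^*,\ell_0]\subset A^-$, and again $H(z^*)\le\hat J$.

Let $z$ maximize $\lambda$ on $[z^*,\ell_0]$, so that $z\in S_k(\ell_0)$. Choose $d\in D(z)$ with $\ell(d)\le z$, and put $z'=\max\{\ell(d),z^*\}\le z$.

Now $\Delta_t(z')\le0$ and $\lambda\le\lambda(z)$ on $[z',z]$. Both terms in (7) are therefore nonnegative. As before, $H(z)\le\Phi(z';d)\le\hat J$.

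**Step 5: Conclusion.** Step 4 shows that $\min_{S_k(\ell_0)}H\le\hat J$ for every $\ell_0$. If the binary policy $\hat\pi$ attains $\hat J$, then (8) gives the reverse inequality at $\ell_0=\ell(\hat\pi)$. Hence the maximum in (3) is attained and equals $\hat J$. By (8), it bounds $J_t(\pi)$ for every $\pi$. ∎

### A.5 Proof of Theorem 4

**Proof of (a).** Repeat the induction in A.4 with "deterministic" in place of "binary". A lottery was used only to prove (9), so we prove (9) without one.

Let $m$ be a peak of $f$. Take $z\in A^+\cap A^-$, with $d^+$ and $d^-$ as before.

If $z\ge m$, then $\lambda'\le0$ on $[z,k^+]$. Each $V_{t+1}(x)$ is convex in the policy, so $\Phi(z;\cdot)$ is strictly concave on deterministic policies. Thus $d^+=d^-$, which gives $\ell(d^-)=z$ and $J_t(d^-)=H(z)$.

If $z<m$, then under $d^-$ we have $\Delta_t\le0$ and $\lambda'\ge0$ on $[\ell(d^-),z]$. Hence $\Phi(\cdot\,;d^-)$ is nonincreasing there, and $J_t(d^-)\ge\Phi(z;d^-)=H(z)$.

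**Proof of (b).** Since $f$ is not single-peaked, there are $x_1<x_2<x_3$ with $f(x_2)<\min\{f(x_1),f(x_3)\}$. We may take $x_2$ to be the leftmost minimizer of $f$ on $[x_1,x_3]$.

The average of $f$ over $[x_2,x_3]$ exceeds $f(x_2)$. Since $f>f(x_2)$ on $[x_1,x_2)$, there are points arbitrarily close to $x_2$ near which $f'<0$. Choose such a point $\kappa$ for which the average of $f$ over $[\kappa,x_3]$ exceeds $f(\kappa)$. Define the $C^1$ function
$$\Gamma(z)=\begin{cases}F((1-\delta)\kappa+\delta z)&\text{if }z\le\kappa,\\ (1-\delta)F(\kappa)+\delta F(z)&\text{if }z\ge\kappa.\end{cases}$$

The chord of $\Gamma$ from $\kappa$ to $x_3$ has slope above $\Gamma'(\kappa)$. Choose $z_1<\kappa$ so close to $\kappa$ that $f$ is strictly decreasing on $[z_1,\kappa]$ and the chord from $z_1$ to $x_3$ has slope above $\Gamma'(z_1)$.

Let $z_2\in[\kappa,x_3]$ maximize the slope of the chord from $z_1$, and call that slope $s$. Since $\Gamma$ is concave on $[z_1,\kappa]$, chords ending in that interval have slope at most $\Gamma'(z_1)<s$. Hence $z_2>\kappa$, and
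$$\Gamma(z)\le\Gamma(z_1)+s(z-z_1)\ \text{ on }[z_1,z_2],\text{ with equality at both ends}.\tag{10}$$

Take one history, $T=1$ and $\phi\equiv1$. Set
$$g(1)=\delta z_1,\qquad g(0)=\delta z_1+(1-\delta)\kappa,\qquad \bar y=\delta(z_2-z_1).$$
A policy $y$ gives $L_1=z:=z_1+y/\delta$. Under any lottery held between the two periods,
$$\Delta_0(k)=(1-\delta)(\kappa-k)-\delta\,\mathbb E[(k-z)^+].$$
A deterministic policy therefore produces discounted investment $\Gamma(z)$. With the linear cost $c(y)=\beta sy/\delta$, (10) shows that it earns at most $\beta\Gamma(z_1)$.

Now draw $z_1$ or $z_2$ with equal probability. The period-0 marginal firm $K\in(z_1,\kappa)$ satisfies
$$(2-\delta)K=(1-\delta)\kappa+\big[(1-\delta)\kappa+\delta z_1\big].$$
By strict concavity of $F$ on $[z_1,\kappa]$, discounted investment is
$$\tfrac12\big[(2-\delta)F(K)+\delta F(z_2)\big]>\tfrac12\big[\Gamma(z_1)+\Gamma(z_2)\big].$$
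By the equalities in (10), the lottery earns strictly more than $\beta\Gamma(z_1)$. Adding $\eta y^2$ to the cost, for small $\eta>0$, makes it strictly convex and preserves the strict gain. ∎

### A.6 Proof of Theorem 5

**Proof of (a).** Let $U(y)=\max_ou(o,y)$, and let $\underline J(y)$ be the minimum of $v(o,y)$ over best responses $o$. Define the continuous function
$$Q_\varepsilon(y)=\min_{o'}\Big\{v(o',y)+\frac{U(y)-u(o',y)}\varepsilon\Big\}.$$
Taking $o'$ to be a best response shows that $Q_\varepsilon\le\underline J$.

Any minimizer satisfies $U(y)-u(o',y)\le2\varepsilon\max|v|$. For fixed $y$, limit points of minimizers as $\varepsilon\downarrow0$ are therefore best responses. Hence $Q_\varepsilon(y)\to\underline J(y)$ for each $y$, and so $\max Q_\varepsilon\to J^*$.

Let $y^*$ maximize $Q_\varepsilon$, and let $o^*$ be a best response to $y^*$. Define
$$\Lambda(y,o')=v(o',y)+\frac{u(o^*,y)-u(o',y)}\varepsilon.$$
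For every $y$,
$$\min_{o'}\Lambda(y,o')\le Q_\varepsilon(y)\le Q_\varepsilon(y^*)=\min_{o'}\Lambda(y^*,o').$$
Thus $y^*$ is a maximin point of $\Lambda$. The function $\Lambda$ is continuous, concave in $y$ and affine in $o'$, on compact convex sets. By the minimax theorem, some $o'$ makes $(y^*,o')$ a saddle point.

Since $o'$ minimizes $\Lambda(y^*,\cdot)$, it maximizes $u-\varepsilon v$, so the pilot best responds. Since $y^*$ maximizes $\Lambda(\cdot,o')$, which is separable across histories, it satisfies $R^\varepsilon$. Hence $(y^*,o^*,o')$ is an equilibrium. Its payoff is
$$v(o^*,y^*)\ge\underline J(y^*)\ge\max Q_\varepsilon.$$

**Proof of (b).** A pilot firm with cost $k$ behaves like an untaxed firm with cost $k+\varepsilon\beta$. The pilot's cumulative investment is thus $F(K_t-\varepsilon\beta)$. Define
$$F_\varepsilon(k)=\frac1{\varepsilon\beta}\int_{k-\varepsilon\beta}^kF(x)\,dx,\qquad f_\varepsilon(k)=F_\varepsilon'(k)=\frac{F(k)-F(k-\varepsilon\beta)}{\varepsilon\beta}.$$
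The equilibrium condition becomes
$$y=Y\Big(\theta,\ \beta\sum_t\psi_tf_\varepsilon(K_t)\Big).$$

The marginal firms $K_t$ do not depend on the cost distribution. By Theorem 1, the equilibria are therefore the stationary policies of $J_\varepsilon$, the principal's payoff when costs have distribution $F_\varepsilon$.

The density $f_\varepsilon$ is nonincreasing on $[\underline k,\infty)$. By Theorem 2, there is a unique equilibrium policy $y_\varepsilon$, and it maximizes $J_\varepsilon$.

On $[\underline k,\infty)$ we have $0\le F-F_\varepsilon\le\varepsilon\beta f(\underline k-\varepsilon\beta)/2$. Discounted investment equals $\sum_t\rho_t\mathbb EF(K_t)$, and $\sum_t\rho_t=1$. So for every policy $y$,
$$J(y_\varepsilon)\ge J_\varepsilon(y_\varepsilon)\ge J_\varepsilon(y)\ge J(y)-\frac{\varepsilon\beta^2f(\underline k-\varepsilon\beta)}2.\qquad\blacksquare$$
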